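\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,bbm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Gibbs states and metastates of the random field mean-field spherical model from one coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Koskinen determined the infinite volume Gibbs states and the Aizenman-Wehr and Newman-Stein metastates of the mean-field spherical model in an i.i.d.\ random field with a finite moment of order above four. We give a short, self-contained proof of these results which needs only a finite, non-zero variance. Given the other coordinates, the sign of the magnetization is a single Ising spin, and we couple it with an error bound that does not involve the field acting on it. In all phases at once, this approximates the finite volume Gibbs state by a mixture of two Gaussian product measures, whose weight is an explicit function of the sum of the field components. Chaotic size dependence and both metastates then follow from classical facts about one-dimensional random walks.
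\end{abstract}

\tableofcontents

\section{Introduction}

The random field mean-field spherical model (RFMFS) arises from the mean-field spherical model of Kastner and Schnetz \cite{KS} when the components of the external field are drawn at random. Its finite volume Gibbs states (FVGS) are random probability measures, and for a fixed sample of the field they need not converge as the volume grows. This is called chaotic size dependence. There are two standard substitutes for the missing limit. The Aizenman-Wehr metastate \cite{AW} comes from the joint law of the field and the FVGS. The Newman-Stein metastate \cite{NS} is the empirical measure of the FVGS along the sequence of volumes.

For the Curie-Weiss model in a Bernoulli field, the limit points of the FVGS were studied in \cite{APZ} and the metastates in \cite{Ku}. Koskinen \cite{K} solved both problems for the RFMFS, for i.i.d.\ fields with a non-constant square and a finite moment of order above four. The main results of that paper are its Theorems 2.3.5, 2.3.10, 2.3.15 and 2.3.16, in the numbering of the arXiv version.

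We reprove these four results as Theorems \ref{thm:csd}, \ref{thm:aw}, \ref{thm:nsas} and \ref{thm:nslaw}, assuming only a finite, non-zero variance. The classification for deterministic fields in \cite{K} is obtained on the way. No result of \cite{K} or of its sequels is used.

The method is as follows. Write the magnetization density as $\sigma R$, with $\sigma=\pm1$ and $R\ge0$, and let $S_n=h_1+\dots+h_n$ be the sum of the field components. The energy depends on $\sigma$ only through the term $-\sigma RS_n$. Given everything else, $\sigma$ is therefore an Ising spin with mean $\tanh(\beta S_nR)$. Although $S_n$ is unbounded, there is no need to know $R$ precisely, because
\begin{equation}\label{eq:tanh}
r\,|\tanh(sR)-\tanh(sr)|\le|R-r|\qquad\text{for all } s\in\R \text{ and } r,R\ge0 .
\end{equation}
A law of large numbers for $R$, without a rate, is thus enough to couple the FVGS to an explicit two-state mixture. The same argument covers bounded $S_n$, diverging $S_n$, and every phase.

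\subsection{Related works}

The closest work is that of Koskinen and K\"ulske \cite{KK1}, continued for volume-scaled fields in \cite{KK2}. The paper \cite{KK1} treats spins of dimension $d\ge2$ in a centred field in the ordered regime. It simplifies the arguments of \cite{K}, and its authors point out that their methods also apply to $d=1$ under weaker moment assumptions. Mixtures of pure states tilted by $S_n$ appear there, as does the description of the limit points for lattice and continuous fields. We therefore claim neither the form of our approximation nor the idea of lowering the moment assumption. The contribution here is the proof.

As outlined in the introduction of \cite{KK1} and in \cite[Section 2.1]{KK2}, that approach combines asymptotics for microcanonical measures with concentration estimates for a mixing measure. It reaches the Newman-Stein limit through a Brownian approximation of the walk, and in the recurrent dimension $d=2$ it uses a third moment for the Newman-Stein limit points. In our proof, one coupling handles the microcanonical and mixing measures together. Kronecker's lemma disposes of the volumes in which $S_n$ is small, and one zero-one argument gives both metastate laws and the Newman-Stein limit points.

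Several ingredients are borrowed. The coordinates of Section \ref{sec:rep} and the function $\psi$ are those of \cite{K}. Generating a uniform direction from a Gaussian vector is classical, see \cite{DF}, and is also done in \cite{K}. The reduction of the Newman-Stein metastate to the time a random walk spends above zero goes back to K\"ulske \cite{Ku}. Lemma \ref{lem:mix} belongs to R\'enyi's theory of mixing sequences \cite{Re}: the weak convergence viewpoint is that of Aldous and Eagleson \cite{AE}, and the statement on limit points is due to Rootz\'en \cite{Ro}. We include its short proof.

\subsection{Reading guide}

Section \ref{sec:main} states the results, first for a deterministic field and then for a random one. Section \ref{sec:proofs} proves them in the same order. The appendix contains one general lemma on functions of i.i.d.\ sequences.

\section{Main results}\label{sec:main}

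\subsection{Preliminaries}

Fix $\beta,J>0$. Let $\omega_n$ be the uniform probability measure on the sphere $\{\phi\in\R^n:\|\phi\|^2=n\}$. For a field $h\in\R^\N$, the Hamiltonian and the FVGS are
\[
H_n^h(\phi):=-\frac{J}{2n}\Big(\sum_{i=1}^n\phi_i\Big)^2-\sum_{i=1}^nh_i\phi_i,
\qquad
\mu_n^h(d\phi):=\frac{1}{Z_n^h}\,e^{-\beta H_n^h(\phi)}\,\omega_n(d\phi),
\]
where $Z_n^h$ is the normalizing constant. We regard $\mu_n^h$ as a measure on $\R^\N$ by putting $\phi_i=0$ for $i>n$.

The product topology of $\R^\N$ is given by the metric $d(\phi,\phi'):=\sum_i2^{-i}\min\{1,|\phi_i-\phi_i'|\}$. If $(E,d)$ is a complete separable metric space with $d\le1$, we equip the set $\mathcal M_1(E)$ of probability measures on $E$ with the Kantorovich distance, again written $d$. This is the infimum of the expected distance over all couplings. It is complete, separable and bounded by $1$, and it metrizes weak convergence \cite[Chapter 6]{V}. We use it on $\mathcal M_1(\R^\N)$ and on $\mathcal M_1(\mathcal M_1(\R^\N))$. The obvious couplings give
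\begin{equation}\label{eq:metric}
d\Big(\frac1N\sum_{n=1}^N\delta_{u_n},\frac1N\sum_{n=1}^N\delta_{u_n'}\Big)\le\frac1N\sum_{n=1}^Nd(u_n,u_n'),
\qquad
d\big(t\mu+(1-t)\mu',\,s\mu+(1-s)\mu'\big)\le|t-s| .
\end{equation}

Write $L(u_n)$ for the set of subsequential limits of a sequence $(u_n)$. The infinite volume Gibbs states are the elements of $\mathcal G_\infty(h):=L(\mu_n^h)$. Since $[0,1]$ is compact, for any continuous $F:[0,1]\to E$ and any $t_n\in[0,1]$,
\begin{equation}\label{eq:transfer}
d(u_n,F(t_n))\to0\quad\Longrightarrow\quad L(u_n)=F(L(t_n)).
\end{equation}

\subsection{Deterministic inhomogeneous external field}

Put
\[
S_n:=\sum_{i=1}^nh_i,\qquad a_n:=\frac{S_n}{n},\qquad b_n:=\Big(\frac1n\sum_{i=1}^n(h_i-a_n)^2\Big)^{1/2}.
\]

\begin{definition}[\cite{K}]
We call $h$ strongly varying when $(a_n,b_n)$ converges to some $(a,b)$ with $b>0$.
\end{definition}

\noindent The limits $a$ and $b$ are denoted by $m^\parallel$ and $m^\perp$ in \cite{K}.

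\subsubsection{Parameter ranges}

The tilting function on the open unit disc is\footnote{The displayed definition in \cite{K} has a minus sign before the logarithm. The computations there use the plus sign, as we do.}
\[
\psi(x,y):=\frac{\beta J}{2}x^2+\beta(ax+by)+\frac12\ln(1-x^2-y^2).
\]
We fold it onto the half-disc $D:=\{(r,y):r\ge0,\ r^2+y^2<1\}$ by setting
\[
\widehat\psi(r,y):=\max\{\psi(r,y),\psi(-r,y)\}=\frac{\beta J}{2}r^2+\beta(|a|r+by)+\frac12\ln(1-r^2-y^2).
\]

\begin{lemma}\label{lem:max}
The function $\widehat\psi$ has exactly one maximizer $(r_*,y_*)$ in $D$. If $a\ne0$, then $r_*>0$. If $a=0$, then
\[
r_*^2=\max\Big\{0,\ 1-\frac1{\beta J}-\frac{b^2}{J^2}\Big\},
\]
and $y_*=b/J$ whenever $r_*>0$.
\end{lemma}

\noindent For the proof, see Section \ref{sec:max}. Let $z^\pm:=(\pm r_*,y_*)$. By the lemma, $\psi$ has the two distinct maximizers $z^+$ and $z^-$ exactly when
\[
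a=0,\qquad b<J,\qquad \beta>\frac{J}{J^2-b^2}.
\]
As in \cite{K}, this is called the \emph{mixed state range}. All other parameters form the \emph{pure state range}. There $\psi$ has a single maximizer $z^*$, namely $z^+$ if $a>0$, $z^-$ if $a<0$, and $z^+=z^-$ if $a=0$.

\subsubsection{Classification of the infinite volume Gibbs states}

Let $g_1,g_2,\dots$ be independent standard Gaussian variables. For $z=(x,y)$ in the disc, let $\nu^{z,h}$ be the law of the sequence
\[
x+y\,\frac{h_i-a}{b}+\sqrt{1-x^2-y^2}\;g_i,\qquad i\in\N .
\]
This is the measure $\nu_\infty^{z,h}$ of \cite{K}. For $t\in[0,1]$ and $s\in\R$, define
\[
\nu_t^h:=t\,\nu^{z^+,h}+(1-t)\,\nu^{z^-,h},
\qquad
w(s):=\frac{1+\tanh(\beta r_*s)}{2}=\frac1{1+e^{-2\beta r_*s}} .
\]
All later results are deduced from the following one, which is proved in Section \ref{sec:coupling}.

\begin{theorem}\label{thm:approx}
For every strongly varying field $h$ and all $\beta,J>0$,
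\[
\lim_{n\to\infty}d\big(\mu_n^h,\nu^h_{w(S_n)}\big)=0 .
\]
\end{theorem}

\begin{corollary}\label{cor:det}
Suppose that $h$ is strongly varying.
\begin{enumerate}
\item In the pure state range, $\mu_n^h\to\nu^{z^*,h}$.
\item In the mixed state range, $\mathcal G_\infty(h)=\{\nu_t^h:t\in L(w(S_n))\}$.
\end{enumerate}
\end{corollary}

\noindent This contains Theorems 2.2.6 and 2.2.9 of \cite{K}. Indeed, in the mixed state range suppose that $n^\delta a_n\to\gamma\in\R$, so that $S_n=n^{1-\delta}(\gamma+o(1))$. Then $\mu_n^h\to\nu_t^h$, where $t=\ind(\gamma>0)$ if $\delta<1$ and $\gamma\ne0$, $t=w(\gamma)$ if $\delta=1$, and $t=\frac12$ if $\delta>1$. No rate is required of $b_n$.

\subsection{Random external field}

For the rest of this section we make a single assumption, which is (A1) in \cite{K}.

\begin{assumption}\label{ass}
The $h_i$ are independent copies of a real random variable $h_0$ with $0<\operatorname{Var}h_0<\infty$.
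\end{assumption}

\noindent By the strong law of large numbers, $h$ is almost surely strongly varying, with $a=\E h_0$ and $b^2=\operatorname{Var}h_0$. Hence the parameter ranges, the points $z^\pm$ and the function $w$ are deterministic. With these constants, $\nu^{z,h}$ is defined for every $h\in\R^\N$. In the mixed state range, $S_n$ is a centred random walk and $\nu^{z^+,h}\neq\nu^{z^-,h}$.

\subsubsection{Chaotic size dependence}

Let $G$ be the smallest closed subgroup of $\R$ that contains the support of $h_0$. It is either $\R$ or a lattice $c\mathbb Z$ with $c>0$.

\begin{theorem}\label{thm:csd}
In the pure state range, $\mu_n^h\to\nu^{z^*,h}$ almost surely. In the mixed state range, almost surely
\[
\mathcal G_\infty(h)=\big\{\nu_t^h:\ t\in w(G)\cup\{0,1\}\big\}.
\]
In particular, if $G=\R$, then $\mathcal G_\infty(h)=\operatorname{conv}(\nu^{z^+,h},\nu^{z^-,h})$ almost surely.
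\end{theorem}

\noindent For the proof, see Section \ref{sec:csd}. The last conclusion is obtained in \cite{K} under a condition (A3), which asks that the possible values of the planar walk with steps $(h_i-\E h_0,\,h_i^2-\E h_0^2)$ project onto the whole first axis. In the mixed state range the first coordinate of that walk is $S_n$, which stays in the closed set $G$. So (A3) implies $G=\R$.

\subsubsection{Construction of the Aizenman-Wehr metastate}

When $(h,\mu_n^h)$ converges in distribution, the Aizenman-Wehr metastate $\kappa^h$ is the conditional law of the second component of the limit given the first. Write
\[
\kappa_t^h:=t\,\delta_{\nu^{z^+,h}}+(1-t)\,\delta_{\nu^{z^-,h}},\qquad t\in[0,1].
\]

\begin{theorem}\label{thm:aw}
In the mixed state range, $(h,\mu_n^h)\to(h,\nu_B^h)$ in distribution, where $B$ is uniform on $\{0,1\}$ and independent of $h$. Consequently $\kappa^h=\kappa^h_{1/2}$.
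\end{theorem}

\subsubsection{Convergence of the Newman-Stein metastates}

The Newman-Stein metastates are $\overline\kappa_N^h:=\frac1N\sum_{n=1}^N\delta_{\mu_n^h}$.

\begin{theorem}\label{thm:nsas}
In the mixed state range, almost surely
\[
L(\overline\kappa_N^h)=\{\kappa_t^h:t\in[0,1]\}.
\]
Thus $\overline\kappa_N^h$ almost surely diverges, and it converges almost surely to $\kappa^h$ along a random subsequence.
\end{theorem}

\begin{theorem}\label{thm:nslaw}
In the mixed state range, $(h,\overline\kappa_N^h)\to(h,\kappa_\alpha^h)$ in distribution, where $\alpha$ is independent of $h$ and has the arcsine law $\PP(\alpha\le t)=\frac2\pi\arcsin\sqrt t$, $t\in[0,1]$.
\end{theorem}

\noindent The last three theorems are proved in Section \ref{sec:meta}. In the pure state range both metastates are trivial: Theorem \ref{thm:csd} and \eqref{eq:metric} give $(h,\mu_n^h)\to(h,\nu^{z^*,h})$ and $\overline\kappa_N^h\to\delta_{\nu^{z^*,h}}$ almost surely.

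\subsubsection{Summary and remarks}

Table \ref{tab} shows what replaces each main step of \cite{K}. The higher moments are used there to control the fluctuations of $b_n$. Here $b_n$ only has to converge, which is why a second moment suffices.

\begin{table}[ht]
\centering
\caption{The main steps of the two proofs}\label{tab}
\smallskip
\begin{tabular}{|p{3.2cm}|p{6.3cm}|p{4cm}|}
\hline
Step & In \cite{K} & Here\\
\hline
Maximizers of $\psi$ & Critical point equations, case by case & Strict concavity\\
Weights of the states & Moving maximizers, Hessians, sharp Laplace asymptotics & Inequality \eqref{eq:tanh}\\
Aizenman-Wehr & Planar central limit theorem, delta method, Skorohod representation & Central limit theorem, Lemma \ref{lem:mix}\\
Newman-Stein & Conditioning sets, non-linear Berry-Esseen bounds, tightness, separating algebras & Kronecker's lemma, Lemma \ref{lem:mix}\\
\hline
\end{tabular}
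\end{table}

\section{Proofs of results}\label{sec:proofs}

\subsection{Maximizing points of the tilting function}\label{sec:max}

\begin{proof}[Proof of Lemma \ref{lem:max}]
The function $\widehat\psi$ is continuous on $D$ and tends to $-\infty$ as $r^2+y^2\to1$. Its superlevel sets are therefore compact, and a maximizer exists. Put $v:=1-r^2-y^2$. The map $(r,y)\mapsto(y,v)$ is a bijection from $D$ onto the convex set $C:=\{(y,v):v>0,\ y^2+v\le1\}$, and
\begin{equation}\label{eq:concave}
\widehat\psi=\frac{\beta J}{2}+\Big(\beta by-\frac{\beta J}{2}y^2\Big)+\frac12\big(\ln v-\beta Jv\big)+\beta|a|\sqrt{1-y^2-v}.
\end{equation}
The two brackets are strictly concave in $y$ and in $v$, respectively, and the last term is concave on $C$. So \eqref{eq:concave} is strictly concave, and the maximizer is unique.

If $a\neq0$, then $\partial_r\widehat\psi(0,y)=\beta|a|>0$, so $r_*>0$. If $a=0$, then \eqref{eq:concave} makes sense on the whole half-plane $v>0$. Its only critical point there is its global maximum $(y,v)=(b/J,1/(\beta J))$. If this point lies in $C$, it is the maximizer, and $r_*^2=1-1/(\beta J)-b^2/J^2$. If it does not, the maximizer cannot be an interior point of $C$, and so $r_*=0$.
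\end{proof}

\subsection{Representation and concentration of the finite volume Gibbs states}\label{sec:rep}

In this subsection and the next, $h$ is a fixed strongly varying field, and $n\ge5$ is so large that $b_n>0$. The vectors
\[
\mathbf 1:=(1,\dots,1),\qquad e_n:=\Big(\frac{h_i-a_n}{b_n}\Big)_{i\le n}
\]
in $\R^n$ are orthogonal and have length $\sqrt n$. Let $\Sigma_n$ be the sphere of radius $\sqrt n$ in their orthogonal complement.

\begin{lemma}\label{lem:rep}
Let $(R_n,Y_n)$ have the density on $D$ proportional to
\[
p_n(r,y):=\cosh(\beta S_nr)\;e^{n\beta(Jr^2/2+b_ny)}\,(1-r^2-y^2)^{(n-4)/2}.
\]
Given $(R_n,Y_n)$, let $\sigma_n\in\{-1,1\}$ have mean $\tanh(\beta S_nR_n)$. Let $\theta_n$ be uniform on $\Sigma_n$ and independent of $(\sigma_n,R_n,Y_n)$. Then
\begin{equation}\label{eq:rep}
\phi^n:=\sigma_nR_n\mathbf 1+Y_ne_n+\sqrt{1-R_n^2-Y_n^2}\;\theta_n
\end{equation}
has law $\mu_n^h$.
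\end{lemma}

\begin{proof}
Write a point of the sphere as $\phi=x\mathbf 1+ye_n+\sqrt{1-x^2-y^2}\,\theta$ with $\theta\in\Sigma_n$. A standard Gaussian vector rescaled to length $\sqrt n$ has law $\omega_n$. Before rescaling, its components in the plane of $\mathbf 1,e_n$ and in the complement are independent and rotation invariant, and their squared lengths are $\chi^2_2$ and $\chi^2_{n-2}$ variables. Under $\omega_n$, therefore, $\theta$ is uniform and independent of $(x,y)$, the pair $(x,y)$ is rotation invariant, and $x^2+y^2$ has the law $\mathrm{Beta}(1,\frac{n-2}2)$. So the density of $(x,y)$ is proportional to $(1-x^2-y^2)^{(n-4)/2}$.

Since $(h_1,\dots,h_n)=a_n\mathbf 1+b_ne_n$, we have
\[
-H_n^h(\phi)=n\Big(\frac J2x^2+b_ny\Big)+S_nx .
\]
This does not involve $\theta$, and only the last term depends on the sign of $x$. Put $x=\sigma r$ with $r\geq0$. Summing $e^{\beta S_n\sigma r}$ over $\sigma=\pm1$ gives the factor $\cosh(\beta S_nr)$ in $p_n$, and the conditional mean of $\sigma$ is $\tanh(\beta S_nr)$.
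\end{proof}

\begin{lemma}\label{lem:conc}
The pair $(R_n,Y_n)$ converges to $(r_*,y_*)$ in probability.
\end{lemma}

\begin{proof}
From $|t|-\ln2\le\ln\cosh t\le|t|$ and $(a_n,b_n)\to(a,b)$ we get
\[
\sup_D\big|\ln p_n-(n-4)\widehat\psi\,\big|=o(n).
\]
Let $O$ be an open neighbourhood of $(r_*,y_*)$. The maximizer is unique and the superlevel sets are compact, so there is $\eta>0$ with $\widehat\psi\le\max\widehat\psi-2\eta$ on $D\setminus O$. The set $V:=\{\widehat\psi>\max\widehat\psi-\eta\}$ has positive area $|V|$. Hence the probability that $(R_n,Y_n)\notin O$ is at most
\[
\frac{\int_{D\setminus O}p_n}{\int_Vp_n}\le\frac{|D|}{|V|}\,e^{-(n-4)\eta+o(n)}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The coupling}\label{sec:coupling}

\begin{proof}[Proof of \eqref{eq:tanh}]
We may assume $s\ge0$, $r>0$ and $R\neq r$. The function $t\mapsto\tanh(st)$ is non-decreasing and concave on $[0,\infty)$. The slope of its chord between $r$ and $R$ is therefore non-negative and at most the slope of its chord between $0$ and $r$, which is $\tanh(sr)/r\le1/r$.
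\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
On an auxiliary probability space with expectation $\mathbf E$, take the following independent objects: the pairs $(R_n,Y_n)$, a variable $U$ uniform on $[-1,1]$, and a sequence $(g_i)$ of independent standard Gaussian variables. Define two signs by
\[
\sigma_n:=\sgn\big(\tanh(\beta S_nR_n)-U\big),\qquad
\widetilde\sigma_n:=\sgn\big(\tanh(\beta S_nr_*)-U\big).
\]
Let $g^\perp_n:=(g_1,\dots,g_n)-\xi_n\mathbf 1-\zeta_ne_n$ be the projection of $(g_1,\dots,g_n)$ onto the orthogonal complement of $\mathbf 1$ and $e_n$, and put $\theta_n:=\sqrt n\,g_n^\perp/\|g_n^\perp\|$. By Lemma \ref{lem:rep}, the vector $\phi^n$ of \eqref{eq:rep}, extended by zeros, has law $\mu_n^h$. The sign $\widetilde\sigma_n$ is independent of $(g_i)$ and equals $1$ with probability $w(S_n)$. Hence the sequence
\[
\widetilde\phi^n_i:=\widetilde\sigma_nr_*+y_*\frac{h_i-a}{b}+\sqrt{1-r_*^2-y_*^2}\;g_i,\qquad i\in\N,
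\]
has law $\nu^h_{w(S_n)}$. We fix $i$ and compare the three terms of $\phi_i^n$ with those of $\widetilde\phi_i^n$.

For the first term, given $R_n$, the two signs differ with probability $\frac12|\tanh(\beta S_nR_n)-\tanh(\beta S_nr_*)|$. By \eqref{eq:tanh} and Lemma \ref{lem:conc},
\[
\mathbf E|\sigma_nR_n-\widetilde\sigma_nr_*|\le\mathbf E|R_n-r_*|+r_*\,\mathbf E|\sigma_n-\widetilde\sigma_n|\le2\,\mathbf E|R_n-r_*|\longrightarrow0 .
\]
For the second term, $(e_n)_i\to(h_i-a)/b$, and $Y_n\to y_*$ in probability. For the third, $\xi_n$ and $\zeta_n$ are centred Gaussian variables of variance $1/n$, so in probability
\[
(g_n^\perp)_i\to g_i,\qquad \frac{\|g_n^\perp\|^2}{n}=\frac1n\sum_{j=1}^ng_j^2-\xi_n^2-\zeta_n^2\to1 .
\]
Thus $(\theta_n)_i\to g_i$ in probability, while its prefactor tends to $\sqrt{1-r_*^2-y_*^2}$ by Lemma \ref{lem:conc}.

It follows that $\phi_i^n-\widetilde\phi_i^n\to0$ in probability for every $i$. By dominated convergence,
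\[
d\big(\mu_n^h,\nu^h_{w(S_n)}\big)\le\mathbf E\,d(\phi^n,\widetilde\phi^n)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
If $r_*=0$, then $\nu_t^h=\nu^{z^*,h}$ for all $t$. If $a\ne0$, then $r_*>0$ and $S_n/n\to a$, so $w(S_n)\to\ind(a>0)$. These two cases make up the pure state range, and in both Theorem \ref{thm:approx} gives the first claim. The second claim is Theorem \ref{thm:approx} combined with \eqref{eq:transfer}.
\end{proof}

\subsection{Random walks and chaotic size dependence}\label{sec:csd}

From now on Assumption \ref{ass} is in force, so Theorem \ref{thm:approx} and Corollary \ref{cor:det} hold almost surely. Besides the central limit theorem, we use three classical facts about a random walk $S_n$ whose i.i.d.\ steps have mean zero and finite, non-zero variance.

\begin{itemize}
\item[(W1)] \emph{Recurrence} (Chung and Fuchs \cite{CF}, see \cite[Section 5.4]{D}). Each point of the closed group $G$ generated by the support of the steps is almost surely a limit point of $(S_n)$.
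\item[(W2)] \emph{Arcsine law} (Erd\H os and Kac \cite{EK}). The fraction $T_N:=\frac1N\sum_{n=1}^N\ind(S_n>0)$ converges in distribution to the arcsine law.
\item[(W3)] \emph{Concentration function bound} \cite[Chapter III]{P}. There is a constant $K$ such that $\PP(s\le S_n\le s+1)\le K/\sqrt n$ for all $s\in\R$ and $n\ge1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:csd}]
The pure state range is covered by Corollary \ref{cor:det}. In the mixed state range, apply (W1) to a countable dense subset of $G$. Almost surely, the closed set $L(w(S_n))$ then contains $\overline{w(G)}$. It contains nothing else, because $S_n\in G$ for all $n$ almost surely. Now $w$ is an increasing homeomorphism from $\R$ onto $(0,1)$, and $G$ is closed and unbounded in both directions. So $\overline{w(G)}=w(G)\cup\{0,1\}$, and Corollary \ref{cor:det} finishes the proof.
\end{proof}

\subsection{Convergence of the metastates}\label{sec:meta}

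Throughout this subsection we are in the mixed state range. The map $h\mapsto\mu_n^h$ is continuous, hence measurable. Using the same Gaussian sequence for two fields shows that $h\mapsto\nu^{z^\pm,h}$ is continuous. Hence $\nu_t^h$ and $\kappa_t^h$ are jointly continuous in $(h,t)$. We also use Slutsky's lemma \cite[Theorem 3.1]{B}: in a separable metric space, if $u_n'\to u$ in distribution and $d(u_n,u_n')\to0$ in probability, then $u_n\to u$ in distribution.

\begin{proof}[Proof of Theorem \ref{thm:aw}]
By the central limit theorem, $\PP(S_n>s)\to\frac12$ for every fixed $s$, so $w(S_n)\to B$ in distribution. A permutation of $h_1,\dots,h_k$ leaves $w(S_n)$ unchanged once $n\ge k$. Lemma \ref{lem:mix} therefore gives $(h,w(S_n))\to(h,B)$ in distribution, with $B$ independent of $h$. By continuity, $(h,\nu^h_{w(S_n)})\to(h,\nu_B^h)$ in distribution. Theorem \ref{thm:approx} and Slutsky's lemma allow us to replace $\nu^h_{w(S_n)}$ by $\mu_n^h$. Finally, the conditional law of $\nu_B^h$ given $h$ is $\kappa^h_{1/2}$.
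\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nsas} and \ref{thm:nslaw}]
Put $c:=2\beta r_*>0$, so that $|w(s)-\ind(s>0)|\le e^{-c|s|}$. Since $\kappa^h_{T_N}$ is the empirical measure of the states $\nu^h_{\ind(S_n>0)}$, $n\le N$, the inequalities \eqref{eq:metric} give
\[
d\big(\overline\kappa_N^h,\kappa^h_{T_N}\big)\le\frac1N\sum_{n=1}^Nd\big(\mu_n^h,\nu^h_{w(S_n)}\big)+\frac1N\sum_{n=1}^Ne^{-c|S_n|}.
\]
The first average tends to zero almost surely by Theorem \ref{thm:approx}. For the second, summing (W3) over unit intervals gives $\E e^{-c|S_n|}=O(n^{-1/2})$. The series $\sum_nn^{-1}e^{-c|S_n|}$ thus has finite mean and converges almost surely. By Kronecker's lemma, the second average also tends to zero. Hence
\begin{equation}\label{eq:ns}
d\big(\overline\kappa_N^h,\kappa^h_{T_N}\big)\to0\quad\text{almost surely.}
\end{equation}

A permutation of $h_1,\dots,h_k$ changes $T_N$ by at most $k/N$. By (W2) and Lemma \ref{lem:mix}, $(h,T_N)\to(h,\alpha)$ in distribution with $\alpha$ independent of $h$, and $L(T_N)=[0,1]$ almost surely.

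The first of these facts, together with continuity, \eqref{eq:ns} and Slutsky's lemma, proves Theorem \ref{thm:nslaw}. The second, together with \eqref{eq:ns} and \eqref{eq:transfer}, gives the set of limit points in Theorem \ref{thm:nsas}. The measures $\kappa_t^h$ are distinct, so $\overline\kappa_N^h$ diverges. Along the random subsequence defined by $N_0:=0$ and $N_k:=\min\{N>N_{k-1}:|T_N-\frac12|<\frac1k\}$, it converges almost surely to $\kappa^h_{1/2}=\kappa^h$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Asymptotically symmetric functions of an i.i.d.\ sequence}

By a finite permutation we mean a map $\pi:\R^\N\to\R^\N$ that permutes finitely many coordinates. The Hewitt-Savage law \cite{HS} states that a measurable function of an i.i.d.\ sequence is almost surely constant if it is almost surely invariant under each finite permutation.

\begin{lemma}\label{lem:mix}
Let $h$ be an i.i.d.\ real sequence, and let $\tau_n:\R^\N\to[0,1]$ be measurable. Suppose that $\tau_n(h)\to\tau$ in distribution, and that $\tau_n\circ\pi-\tau_n\to0$ pointwise for every finite permutation $\pi$. Then:
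\begin{enumerate}
\item $(h,\tau_n(h))\to(h,\tau)$ in distribution, with $\tau$ independent of $h$;
\item almost surely, $L(\tau_n(h))$ contains the support of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the law of $h$, and let $f:[0,1]\to\R$ be continuous. The sequence $f\circ\tau_n$ is bounded in $L^2(P)$, hence weakly relatively compact. Let $F$ be a weak subsequential limit. Composition with $\pi$ is unitary on $L^2(P)$, and $f\circ\tau_n\circ\pi-f\circ\tau_n\to0$ in $L^2(P)$ by uniform continuity and bounded convergence. So $F\circ\pi=F$ almost surely, and $F$ is constant by the Hewitt-Savage law. Testing against $1$ shows that $F=\E f(\tau)$. As this identifies every subsequential limit,
\begin{equation}\label{eq:mix}
\E\big[u(h)f(\tau_n(h))\big]\to\E u(h)\;\E f(\tau)\qquad\text{for every bounded measurable }u .
\end{equation}
The laws of $(h,\tau_n(h))$ are tight, because the first marginal is fixed and $[0,1]$ is compact. By \eqref{eq:mix} with continuous $u$, each of their limit points is the product measure. This proves the first claim.

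For the second claim, let $I$ be an open interval that meets the support of $\tau$. Choose a continuous $f\ge0$ that vanishes outside $I$ and has $\E f(\tau)>0$. Let $u$ be the indicator of the event that $\tau_n(h)\in I$ for only finitely many $n$. The left side of \eqref{eq:mix} tends to zero by bounded convergence, so this event has probability zero. Applying this to the countably many such intervals with rational endpoints completes the proof.
\end{proof}

\end{document}
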